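\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\GSM}{G_{\rm SM}}
\newcommand{\five}{{\bf 5}}
\newcommand{\fivebar}{\bar{\bf 5}}
\newcommand{\ten}{{\bf 10}}
\newcommand{\one}{{\bf 1}}
\begin{document}

\begin{center}
{\large\bf What Can Stay Unbroken at the GUT Scale}\\
-- $Z_{4R}$ Symmetry in Four-Dimensional Unification --
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which symmetries of the minimal supersymmetric standard model (MSSM) can stay unbroken in a four-dimensional grand unified theory (GUT) with automatic coupling unification. The symmetry is not required to commute with $SU(5)$. When quarks and leptons are charged as $SU(5)$ multiplets, we show that an embedding exists if and only if $H_uH_d$ is neutral and the superspace coordinate is rotated by a fourth root of unity. Necessity holds for any GUT group and any finite anomaly-free matter content. For sufficiency, we construct a weakly coupled $SU(5)\times SU(5)$ model with exactly the MSSM spectrum and an unbroken $Z_{4R}$ symmetry. It is a counterexample to the no-go theorems which require the $R$ symmetry, and any symmetry forbidding the $\mu$-term, to be broken at the GUT scale in such theories. The GUT breaking sector of the model is chiral, and cancellation of its gauge anomaly forces a pair of Higgs doublets to be light. The $\mu$-term, the vacuum value of the superpotential and the dimension five proton decay operators vanish to all orders in perturbation theory. We also discuss threshold corrections and yukawa couplings.
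\end{abstract}

\section{Introduction}

The gauge couplings of the minimal supersymmetric standard model (MSSM) meet near $10^{16}$\,GeV, and quarks and leptons fill $SU(5)$ multiplets. Both facts point to a supersymmetric grand unified theory (GUT)~\cite{DG}. Such a theory has to explain why the $\mu$-term, the dimension five proton decay operators and the vacuum expectation value (VEV) of the superpotential are all tiny in units of the GUT scale. Within the MSSM, one discrete $R$ symmetry forbids all three. The simplest choice is $Z_{4R}$, under which matter has charge one and the Higgs doublets are neutral~\cite{KMY,BGW,Lee1}. The anomaly analysis of Ref.~\cite{Lee2} also admits symmetries of order $6$, $8$, $12$ and $24$.

A series of no-go theorems stands against embedding these symmetries in a four-dimensional GUT. For the usual simple groups, an unbroken symmetry cannot split the Higgs doublets from the triplets~\cite{GW,Witten}, and an unbroken $R$ symmetry leaves massless exotic fields~\cite{FRV}. Chen, Liu, Ratz and Stewart recently gave a formally verified proof of the latter statement for any compact connected $G\supset SU(5)$, provided that the $R$ symmetry commutes with $SU(5)$~\cite{CLRS}. This proviso matters for groups like $SU(5)\times SU(5)$, where a global symmetry can mix with a broken gauge generator~\cite{Barr,Witten,DNS}. Harigaya, Ibe and Suzuki addressed that case by anomaly matching~\cite{HIS}. They concluded that, whenever coupling unification is automatic, a symmetry forbidding the $\mu$-term must be broken at the GUT scale, and that the $R$ symmetry must be broken there to $Z_{2R}$. Models with an unbroken $R$ symmetry have accordingly used extra dimensions~\cite{HN,Lee2}, or groups like $SU(5)\times U(3)$ in which unification is not automatic~\cite{IY}.

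In this paper, we remove the proviso of Ref.~\cite{CLRS} and find that the answer changes. Let a symmetry multiply the superspace coordinate $\theta$ by $e^{ir}$ and $H_uH_d$ by $e^{iq_\mu}$, and let it act on quarks and leptons as on $SU(5)$ multiplets. We show that it can stay unbroken in a four-dimensional GUT with automatic coupling unification and the MSSM spectrum {\it if and only if}
\begin{equation}
\label{eq:main}
4r=0\ ,\qquad q_\mu=0\qquad ({\rm mod}\ 2\pi)\ .
\end{equation}
In particular, the symmetries of order $6$, $8$, $12$ and $24$ are excluded for every GUT group, while $Z_{4R}$ is allowed. We also obtain constraints for arbitrary quark and lepton charges. They cover Higgs--matter mixing, which was left as a loophole in Ref.~\cite{HIS}.

The ``if'' part is proved by an explicit $SU(5)\times SU(5)$ model, which is a counterexample to both theorems of Ref.~\cite{HIS}. To our knowledge, it is the first four-dimensional model which has automatic coupling unification, exactly the MSSM spectrum and an unbroken $R$ symmetry larger than $Z_{2R}$. The new ingredient is a GUT breaking sector with a gauge anomaly of its own, which is cancelled by the Higgs sector. Throughout, ``unbroken'' means that the Lagrangian and the VEVs are invariant, as in the no-go theorems. The well-known anomaly of $Z_{4R}$ is discussed in Sec.~\ref{sec:anom}.

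We proceed as follows. Sec.~\ref{sec:general} derives the conditions on an unbroken symmetry for a general GUT group. Sec.~\ref{sec:product} bounds the $R$ symmetry in products of the usual GUT groups with no assumption on the matter charges. Sec.~\ref{sec:model} presents the model and completes the proof of Eq.\,(\ref{eq:main}). Sec.~\ref{sec:pheno} treats its heavy spectrum, coupling unification and proton decay. We conclude in Sec.~\ref{sec:concl}.

\section{Unbroken Symmetries and Unification}
\label{sec:general}

\subsection{Assumptions}
\label{sec:setup}

We consider four-dimensional ${\cal N}=1$ gauge theories with finitely many fields, and assume the following.
\begin{itemize}
\item {\bf Automatic unification:} The gauge group $G$ is compact, connected and semisimple.\footnote{Additional $U(1)$ gauge factors, anomalous or not, may be present. We count them among the symmetries from which $\sigma$ is built.} It has a subgroup $SU(5)_V$ which contains $\GSM=S(U(3)\times U(2))$ in the standard way.
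\item {\bf No gauge anomaly:} The left-handed fermions, gauginos included, form a representation $F$ with $\tr_F X^3=0$ for every generator $X$ of $G$. We identify $G$ with its image in $U(F)$.
\item {\bf MSSM spectrum:} $G$ is broken by VEVs of elementary fields. The massless fermions charged under $\GSM$ are exactly those of the MSSM. Massless singlets are allowed.
\item {\bf Unbroken symmetry:} A transformation $\sigma$ leaves the Lagrangian and the VEVs invariant. It acts unitarily on $F$, satisfies $\sigma G\sigma^{-1}=G$, and commutes with $\GSM$.
\end{itemize}
Thus $\sigma$ may be a product of global and gauge transformations, and may permute the factors of $G$. Nothing is assumed about the origin of the light fields or their mixing.

In this section and the next, charges are phases defined modulo $2\pi$. The MSSM gauginos have charge $r$, the superpotential has charge $2r$, and the fermion in a chiral multiplet of charge $q$ has charge $q-r$. We take a basis of light fields in which $\sigma$ is diagonal. By $q_Q,q_U,q_D,q_L,q_E$ we denote the charges of $Q,\bar U,\bar D,L,\bar E$ {\it summed over the three generations}, and $q_\mu=q_{H_u}+q_{H_d}$. The $\mu$-term is forbidden when $q_\mu\neq2r$.

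Let $\mathbb T$ be the diagonal torus of $SU(5)_V$, which is also a maximal torus of $\GSM$. The weights of the $\five$ are $e_1,e_2,e_3$ (color) and $e_4,e_5$ (weak). For any unitary $\tau$ commuting with $\mathbb T$, we define a phase for each weight space $F_\lambda$ by
\begin{equation}
e^{ia_\tau(\lambda)}=\det\left(\tau|_{F_\lambda}\right) ,\qquad a_{\tau\tau'}=a_\tau+a_{\tau'}\ .
\end{equation}

Massive states cancel in pairs, as in Ref.~\cite{GW}. The fermion mass matrix is a symmetric bilinear form on $F$ which is invariant under $\mathbb T$ and $\sigma$. After dividing by its kernel, it pairs the weight $\lambda$ with $-\lambda$ through an invertible matrix $M_\lambda$, and $\sigma_\lambda^TM_\lambda\sigma_{-\lambda}=M_\lambda$. Taking the determinant gives $\det\sigma_\lambda\det\sigma_{-\lambda}=1$ on the massive states. Hence, for $\lambda\ne0$, the combination
\begin{equation}
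\label{eq:Delta}
\Delta(\lambda)=a_\sigma(\lambda)+a_\sigma(-\lambda)
\end{equation}
can be computed from the massless fermions alone.

\subsection{Anomaly matching with gauge mixing}

For traceless diagonal $5\times5$ matrices $\xi,\eta$ with integer entries, let us define
\begin{equation}
\label{eq:A}
A_\tau(\xi,\eta)=\sum_\lambda a_\tau(\lambda)\,\lambda(\xi)\,\lambda(\eta)\ .
\end{equation}
This is well defined modulo $2\pi$, since $\lambda(\xi)$ and $\lambda(\eta)$ are integers, and it is additive in each argument. The factor $\lambda(\xi)\lambda(\eta)$ is even in $\lambda$ and vanishes at $\lambda=0$. By Eq.\,(\ref{eq:Delta}), $A_\sigma$ is therefore fixed by the MSSM fields.

We now show that $A_\sigma$ is invariant under the Weyl group $S_5$ of $SU(5)_V$, even if $\sigma$ does not commute with $SU(5)_V$. First, take any $g\in G$ which commutes with $\mathbb T$. The centralizer of a torus in a compact connected Lie group is connected~\cite{Knapp}, so that $g=e^{iX}$ for a generator $X$ commuting with $\mathbb T$. Then $a_g(\lambda)=\tr_{F_\lambda}X$, and
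\begin{equation}
\label{eq:Ag}
A_g(\xi,\eta)=\tr_F(X\xi\eta)=0
\end{equation}
by the absence of gauge anomalies. Next, let $n\in SU(5)_V$ represent $w\in S_5$, and write
\begin{equation}
n^{-1}\sigma n=\sigma g\ ,\qquad g=(\sigma^{-1}n^{-1}\sigma)\,n\in G\ .
\end{equation}
Both $\sigma$ and $n^{-1}\sigma n$ commute with $\mathbb T$, and hence so does $g$. Thus $A_{n^{-1}\sigma n}=A_\sigma$ by Eq.\,(\ref{eq:Ag}). On the other hand, $nF_\lambda=F_{w\lambda}$ implies $a_{n^{-1}\sigma n}(\lambda)=a_\sigma(w\lambda)$. Combining the two, we obtain
\begin{equation}
\label{eq:Weyl}
A_\sigma(w\xi,w\eta)=A_\sigma(\xi,\eta)\ .
\end{equation}

Let $\alpha_{ij}$ be the diagonal matrix with $+1$ in the $i$-th entry, $-1$ in the $j$-th entry and zeros elsewhere. We use the three anomalies
\begin{equation}
A_3=A_\sigma(\alpha_{12},\alpha_{13})\ ,\quad A_2=A_\sigma(\alpha_{45},\alpha_{41})\ ,\quad A_\times=A_\sigma(\alpha_{14},\alpha_{25})\ .
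\end{equation}
The first two are the usual $SU(3)_c$ and $SU(2)_L$ anomalies, and they are equal by Eq.\,(\ref{eq:Weyl}). For the third, note that $\alpha_{14}=\alpha_{13}+\alpha_{34}$. Each of the pairs $(\alpha_{13},\alpha_{25})$ and $(\alpha_{34},\alpha_{25})$ is a permutation of $(\alpha_{14},\alpha_{25})$, so that $A_\times=2A_\times$. Therefore
\begin{equation}
\label{eq:match}
A_3=A_2\ ,\qquad A_\times=0\ .
\end{equation}

\begin{table}[t]
\caption{\sl\small The sum of $\lambda(\xi)\lambda(\eta)$ over the weights of each MSSM multiplet. Each entry is to be multiplied by the charge of the fermion.}
\label{tab:anom}
\begin{center}
\begin{tabular}{|c|ccccccc|}
\hline
 & gluino & wino & $Q$ & $\bar U$ & $\bar E$ & $\bar D$ & $L,\,H_u,\,H_d$\\
\hline
$A_3$ & 6 & 0 & 2 & 1 & 0 & 1 & 0\\
$A_2$ & 0 & 4 & 3 & 0 & 0 & 0 & 1\\
$A_\times$ & $-2$ & $-2$ & $-2$ & 1 & 1 & 0 & 0\\
\hline
\end{tabular}
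\end{center}
\end{table}

The MSSM contributions are listed in Table~\ref{tab:anom}. For example, $A_\times$ receives $-1$ from each of the gaugino weights $\pm(e_1-e_2)$ and $\pm(e_4-e_5)$. It also receives $+1$ from $e_1+e_2$ in $\bar U$ and from $e_4+e_5$ in $\bar E$, and $-1$ from $e_1+e_5$ and $e_2+e_4$ in $Q$. Substituting the table into Eq.\,(\ref{eq:match}), we find that every unbroken symmetry obeys
\begin{align}
q_\mu&=4r+q_U+q_D-q_Q-q_L\ ,\label{eq:I}\\
4r&=q_U+q_E-2q_Q\ .\label{eq:II}
\end{align}

Eq.\,(\ref{eq:I}) is the familiar universality of anomalies. Eq.\,(\ref{eq:II}) is stronger than the hypercharge condition of Ref.~\cite{Lee2}, which only requires the order of the symmetry to divide 24. In physical terms, $A_\times$ is the phase of the fermion measure on $S^2\times S^2$ with fluxes $\alpha_{14}$ and $\alpha_{25}$. This background exists for $\GSM$ but does not lift to $SU(3)\times SU(2)\times U(1)$. Backgrounds of this type were studied for the Standard Model in Ref.~\cite{AP}.

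\subsection{Consequences for the $\mu$-term}
\label{sec:mu}

Suppose first that quarks and leptons are charged as $SU(5)$ multiplets, possibly in a generation-dependent way. Then $q_Q=q_U=q_E$ and $q_D=q_L$, and Eqs.\,(\ref{eq:I}) and (\ref{eq:II}) reduce to Eq.\,(\ref{eq:main}). This proves the ``only if'' part of our claim. The $\mu$-term is then forbidden exactly when $e^{ir}=\pm i$. Of the five symmetries in Ref.~\cite{Lee2}, for which $r=2\pi/N$ with $N=4,6,8,12,24$, only the first survives. Charges of the form (\ref{eq:main}) were reached in Ref.~\cite{CRSV} by demanding a Giudice--Masiero term. Here the neutrality of $H_uH_d$ follows from unification.

Next, let the matter charges be arbitrary. Subtracting Eq.\,(\ref{eq:II}) from Eq.\,(\ref{eq:I}) gives $q_\mu-8r=q_Q+q_D-q_L-q_E$. If $\sigma$ allows down-quark and charged-lepton yukawa matrices of rank three, the invariance of their determinants requires $q_Q+q_D=6r-3q_{H_d}=q_L+q_E$. Hence
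\begin{equation}
\label{eq:8r}
q_\mu=8r\ .
\end{equation}
We find that an unbroken non-$R$ symmetry which allows these yukawa couplings never forbids the $\mu$-term, however the Higgs and matter multiplets mix. This explains why the second model of Ref.~\cite{Witten}, which forbids the $\mu$-term by a non-$R$ symmetry, misses a quark or lepton mass. A related link between $\mu$ and the yukawa determinants is known for anomalous $U(1)$ flavor symmetries~\cite{Nir}.

\section{$R$ symmetry and Product Groups}
\label{sec:product}

For products of the usual GUT groups, the bound on $r$ holds whatever the matter charges are. Let $G$ be a product of factors such as $SU(N)$, $SO(10)$ and $E_6$, and let $SU(5)_V$ be embedded in each of them either in the standard way or trivially. In each nontrivial factor, the generators with quantum numbers $({\bf 3},{\bf 2})_{-5/6}$ and their conjugates occur once and generate an $SU(5)$. Together they generate a subgroup $K=SU(5)^p$, whose diagonal is $SU(5)_V$. Since $\sigma$ preserves Standard Model quantum numbers, it maps $K$ to itself.

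Conjugation by $\sigma$ permutes the factors of $K$ and then applies an automorphism to each. These automorphisms fix $\GSM$ pointwise, and so they are conjugations by hypercharge rotations. We can thus write
\begin{equation}
\sigma=\exp\Big(i\sum_{k=1}^p\beta_kY^{(k)}\Big)\,z\ ,
\end{equation}
where $Y^{(k)}$ is the hypercharge generator of the $k$-th factor and $z$ commutes with $SU(5)_V$.

Let us evaluate $a_\sigma$ on the roots $e_i-e_j$. The phase $a_z$ has the same value $c$ on all of them, since they form one Weyl orbit. For a real traceless diagonal matrix $\xi$, put $t_k(\lambda;\xi)=\tr_{F_\lambda}\xi^{(k)}$. This is linear in $\xi$ and obeys $t_k(w\lambda;w\xi)=t_k(\lambda;\xi)$. For $\lambda=e_i-e_j$ it is symmetric in the three entries of $\xi$ other than $\xi_i$ and $\xi_j$, whose sum is $-\xi_i-\xi_j$. It follows that
\begin{equation}
t_k(e_i-e_j;\xi)=x_k\xi_i+y_k\xi_j\ ,
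\end{equation}
with $x_k$ and $y_k$ independent of $i$ and $j$. In terms of the entries $Y_i$ of the hypercharge matrix,
\begin{equation}
\label{eq:roots}
\Delta(e_i-e_j)=2c+\gamma\,(Y_i+Y_j)\ ,\qquad \gamma=\sum_k\beta_k(x_k+y_k)\ .
\end{equation}
Since $Y_1=Y_2$ and $Y_4=Y_5$, we obtain
\begin{equation}
\Delta(e_1-e_2)+\Delta(e_4-e_5)=2\Delta(e_1-e_4)\ .
\end{equation}
The only MSSM fermions whose weights are roots are the gluinos and the winos. Each term on the left is therefore $2r$, while the right-hand side vanishes. We conclude that $4r=0$. If the yukawa matrices have rank three, Eq.\,(\ref{eq:8r}) gives $q_\mu=0$ as well. For these groups, Eq.\,(\ref{eq:main}) thus holds without any $SU(5)$ relation among the matter charges.

The argument also tells us where to look for a model. All root weights lie in the part of $F$ which is neutral under the center of $SU(5)_V$. This part contains the gauginos of $K$ and the fields which break $SU(5)_V$. If it is a self-conjugate representation of $K$, then $t_k(-\lambda;\xi)=-t_k(\lambda;\xi)$ on the roots, and $\gamma=0$. Eq.\,(\ref{eq:roots}) then gives $\Delta(e_1-e_2)=\Delta(e_1-e_4)$, that is, $2r=0$. The $Z_{2R}$ bound of Ref.~\cite{HIS} is therefore correct for a vector-like GUT breaking sector. To keep $Z_{4R}$, this sector has to be chiral.

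\section{$Z_{4R}$ as an unbroken doublet symmetry}
\label{sec:model}

We take $G=SU(5)_1\times SU(5)_2$~\cite{BDS} and a global $Z_{4R}$ symmetry whose generator $z$ commutes with $G$. From now on, charges are integers modulo four, with $\theta$ of charge 1 and the superpotential of charge 2. The reduced Planck mass is set to one.

The fields are listed in Table~\ref{tab:fields}. They transform as $\Phi\to U_2\Phi U_1^{-1}$, $H\to U_1H$ and $\bar H\to\bar HU_2^{-1}$. There are two bi-fundamentals and no conjugates of them. The Higgs fields $H_j$ and $\bar H_j$, with $j$ defined modulo four, come in $n_j$ copies,
\begin{equation}
\label{eq:n}
(n_0,n_1,n_2,n_3)=(3,3,2,2)\ .
\end{equation}
In units of the fundamental representation, the bi-fundamentals have cubic anomalies $(-10,+10)$ under the two gauge factors. The Higgs fields have $(+10,-10)$, and the quarks and leptons have none. The model is thus free of gauge anomalies.

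\begin{table}[t]
\caption{\sl\small Chiral multiplets of the model and their charges under the global generator $z$.}
\label{tab:fields}
\begin{center}
\begin{tabular}{|c|ccc|cc|cc|}
\hline
 & $\Phi_3$ & $\Phi_2$ & $S$ & $H_j$ & $\bar H_j$ & $\ten$ & $\fivebar$\\
\hline
$SU(5)_1$ & $\fivebar$ & $\fivebar$ & $\one$ & $\five$ & $\one$ & $\ten$ & $\fivebar$\\
$SU(5)_2$ & $\five$ & $\five$ & $\one$ & $\one$ & $\fivebar$ & $\one$ & $\one$\\
$Z_{4R}$ & 2 & 1 & 2 & $j$ & $-j$ & 1 & 1\\
\hline
copies & 1 & 1 & 1 & $n_j$ & $n_j$ & 3 & 3\\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{GUT breaking by chiral bi-fundamentals}

Define gauge invariants $B_\ell\sim\Phi_3^{5-\ell}\Phi_2^{\ell}$ by
\begin{equation}
\det(x\Phi_3+y\Phi_2)=\sum_{\ell=0}^5B_\ell\,x^{5-\ell}y^\ell\ .
\end{equation}
The charge of $B_\ell$ is $2(5-\ell)+\ell\equiv2-\ell$. The symmetry therefore allows
\begin{equation}
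\label{eq:WG}
W_{\rm GUT}=\kappa S\,(B_2-v^5)+c_0B_0+c_4B_4\ ,
\end{equation}
where $\kappa,c_0,c_4\neq0$ and $0<v\ll1$. We will show that
\begin{equation}
\label{eq:vev}
\vev{\Phi_3}=v\begin{pmatrix}\one_3&0\\0&0\end{pmatrix} ,\qquad
\vev{\Phi_2}=v\begin{pmatrix}0&0\\0&\one_2\end{pmatrix} ,
\end{equation}
with all other VEVs zero, is a supersymmetric vacuum. This direction was considered by Dine, Nir and Shadmi~\cite{DNS}, who also noted that $B_0$ and $B_4$ can give masses to the uneaten fields. In their models, the bi-fundamentals are accompanied by their conjugates.

The $D$ terms vanish, because $\sum\Phi^\dagger\Phi=\sum\Phi\Phi^\dagger=v^2\one_5$. Invariance of $\vev{\Phi_3+\Phi_2}$ requires $U_1=U_2$, and invariance of $\vev{\Phi_3}$ requires this matrix to be block diagonal. The unbroken gauge group is exactly $\GSM$, embedded in the diagonal $SU(5)_V$.

The VEVs break $z$. Following Refs.~\cite{Barr,Witten}, we combine it with a gauge transformation,
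\begin{equation}
\label{eq:sigma}
\sigma=z\,g\ ,\qquad g=-\diag(1,1,1,i,i)\in SU(5)_2\ .
\end{equation}
This element has order four and commutes with $\GSM$. It acts as
\begin{equation}
\label{eq:act}
\Phi_3\to\diag(1,1,1,i,i)\,\Phi_3\ ,\qquad \Phi_2\to\diag(-i,-i,-i,1,1)\,\Phi_2\ ,
\end{equation}
and leaves Eq.\,(\ref{eq:vev}) invariant. Hence $\sigma$ generates an unbroken $Z_{4R}$ symmetry.

To find the spectrum, split the generators $\omega_{1,2}$ of the complexified gauge group into color ($c$) and weak ($w$) blocks. They shift the VEVs by
\begin{equation}
\delta\Phi_3=v\begin{pmatrix}\omega_2^{cc}-\omega_1^{cc}&-\omega_1^{cw}\\ \omega_2^{wc}&0\end{pmatrix} ,\qquad
\delta\Phi_2=v\begin{pmatrix}0&\omega_2^{cw}\\-\omega_1^{wc}&\omega_2^{ww}-\omega_1^{ww}\end{pmatrix} .
\end{equation}
The six blocks are independent, except that $\tr\delta\Phi_3+\tr\delta\Phi_2=0$. These 36 directions are eaten by the 36 broken gauge multiplets. The remaining 14 of the 50 components are parametrized by
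\begin{equation}
\Phi_3=\begin{pmatrix}\phi\,\one_3&0\\0&\Sigma\end{pmatrix} ,\qquad
\Phi_2=\begin{pmatrix}O&0\\0&\phi\,\one_2\end{pmatrix} .
\end{equation}
Here $O$ contains a color octet and a singlet, and $\Sigma$ contains an $SU(2)_L$ triplet and a singlet. By Eq.\,(\ref{eq:act}), the unbroken charges of $\phi$, $\Sigma$ and $O$ are $0$, $+1$ and $-1$. The mass terms $\Sigma^2$ and $O^2$ have charges $+2$ and $-2$, and both are allowed precisely because the symmetry has order four.

Let $s_2(O)=[(\tr O)^2-\tr O^2]/2$. Expanding $\det(x\phi+yO)\det(x\Sigma+y\phi)$, we get
\begin{align}
B_0&=\phi^3\det\Sigma\ ,\nonumber\\
B_2&=\phi^5+\phi^3\tr O\,\tr\Sigma+\phi\,s_2(O)\det\Sigma\ ,\\
B_4&=\phi^3s_2(O)+\phi\det O\,\tr\Sigma\ .\nonumber
\end{align}
With $\phi=v+\delta\phi$, the superpotential becomes
\begin{equation}
\label{eq:quad}
W_{\rm GUT}=5\kappa v^4S\,\delta\phi+\frac{c_0v^3}{2}\left[(\tr\Sigma)^2-\tr\Sigma^2\right]+\frac{c_4v^3}{2}\left[(\tr O)^2-\tr O^2\right]+\cdots\ ,
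\end{equation}
where the dots are at least cubic in the fluctuations. There is no constant or linear term, so Eq.\,(\ref{eq:vev}) is a supersymmetric vacuum with $\vev W=0$. The quadratic form is non-degenerate. Therefore, the GUT breaking sector leaves no massless chiral multiplet, not even a singlet.

\subsection{Doublet-triplet splitting from anomaly cancellation}

The charges in Table~\ref{tab:fields} allow
\begin{equation}
\label{eq:WH}
W_H=\sum_{j}\left(\bar H_j\,h_j\,\Phi_3H_j+\bar H_{j-1}\,h'_j\,\Phi_2H_j\right)+\fivebar\,m\,H_1\ .
\end{equation}
Here $h_j$ is an $n_j\times n_j$ matrix and $h_j'$ is an $n_{j-1}\times n_j$ matrix. We assume only that they have maximal rank. Let us first set $m=0$. This can be enforced by a parity under which only the $\ten$ and the $\fivebar$ are odd, which also forbids all Higgs--matter mixing.

Under $\sigma$, both the triplet and the doublet of $H_j$ have charge $j$. The triplet of $\bar H_j$ has charge $2-j$, while its doublet has charge $1-j$. The triplet mass matrices are $vh_j$. They are square and invertible, so all ten triplet pairs are heavy. The doublet mass matrices are $vh'_j$, with shapes
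\begin{equation}
h'_0:\ 2\times3\ ,\qquad h'_1:\ 3\times3\ ,\qquad h'_2:\ 3\times2\ ,\qquad h'_3:\ 2\times2\ .
\end{equation}
Their total rank is nine. One doublet in $H_0$ and one in $\bar H_1$ remain massless, and we identify them with $H_u$ and $H_d$. Both are neutral under $\sigma$.

The light doublets are tied to anomaly cancellation. For any multiplicities $n_j$, the doublets could all be heavy only if $n_{j-1}=n_j$ for every $j$. The chiral bi-fundamentals require $\sum_jn_j=10$, and ten is not a multiple of four.

For $m\neq0$, the two blocks with $j=1$ grow from $3\times3$ to $6\times3$ and keep rank three. They leave three $\bar D$ and three $L$ of charge one. For any $m$, the massless spectrum is thus exactly that of the MSSM. All quarks and leptons have charge one and the Higgs doublets are neutral, which is the $Z_{4R}$ of Refs.~\cite{BGW,Lee1}.

These results persist when we add all higher dimensional operators allowed by $G\times Z_{4R}$, with coefficients of order one. The configurations invariant under $\GSM$ and $\sigma$ have the form (\ref{eq:vev}) with two independent VEVs, $v_3$ and $v_2$. On them $W=0$, and the gradient of $W$ can be nonzero only along a $\GSM$ singlet of charge two. The singlets in $\Phi_{3,2}$ have charges $0$, $0$ and $\pm1$, so the only such field is $S$. Its $F$ term is a function of the gauge invariant $B_2=v_3^3v_2^2$, and its simple zero at $B_2=v^5$ is only slightly shifted. The one nontrivial $D$ term then fixes $|v_3/v_2|$. Since $W=0$, this is also a supersymmetric Minkowski vacuum of supergravity. Small corrections cannot lower the ranks of the mass matrices. They cannot raise them either, because each block allowed by $\sigma$ already has maximal rank.

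\subsection{Yukawa couplings and general charges}

The yukawa couplings and the neutrino masses come from
\begin{equation}
\label{eq:WY}
W_Y=y_u\,\ten\,\ten\,H_0+y_d\,\ten\,\fivebar\,(\bar H_1\Phi_2)+y_\nu\,(\fivebar H_0)^2\ ,
\end{equation}
where each term has charge two and the flavor structure is unconstrained. The top yukawa coupling is renormalizable. As in Ref.~\cite{Witten}, the down-quark and charged-lepton couplings are suppressed by $v$, which favors a small $\tan\beta$. They are equal at leading order if $m=0$. For $m\sim v$, however, the light $\bar D$ and $L$ contain different fractions of the $\fivebar$. Neglecting generation mixing, we find
\begin{equation}
\left|\frac{y_b}{y_\tau}\right|^2\simeq\frac{1+|m/(vh'_1)|^2}{1+|m/(vh_1)|^2}\ .
\end{equation}
The unwanted $SU(5)$ mass relations can thus be corrected by a mixing similar to that of Ref.~\cite{HIS}, here without additional fields.

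We can now prove the ``if'' part of our claim. For $m=0$, the superpotential $W_{\rm GUT}+W_H$ and the vacuum are invariant under
\begin{equation}
\label{eq:max}
Z_{4R}\times U(1)_H\times U(3)_{\ten}\times U(3)_{\fivebar}\ .
\end{equation}
Here $Z_{4R}$ is generated by $\sigma$, and $U(1)_H$ gives charge $+1$ to all $H_j$ and $-1$ to all $\bar H_j$. The last two factors act on the generations. This group acts faithfully on the light fields. Its elements realize every $r$ with $e^{4ir}=1$, every pair of opposite phases for $H_u$ and $H_d$, and every transformation of the three $\ten\oplus\fivebar$. Any group of symmetries which acts on matter as on $SU(5)$ multiplets and obeys Eq.\,(\ref{eq:main}) is therefore a subgroup of (\ref{eq:max}). It remains unbroken when we add those couplings in Eq.\,(\ref{eq:WY}) which it allows. Together with Sec.~\ref{sec:mu}, this establishes Eq.\,(\ref{eq:main}) as a necessary and sufficient condition.

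\subsection{Anomalies and the earlier no-go theorems}
\label{sec:anom}

The theorems of Refs.~\cite{GW,FRV,CLRS} do not apply to the model, since $\sigma$ does not commute with $SU(5)_V$. In contrast, the model with $m=0$ meets the assumptions of Ref.~\cite{HIS}. Let us see which step of that argument fails.

Ref.~\cite{HIS} imposes $A_3=A_2$ on the Higgs sector, and separately on the gauginos together with the GUT breaking sector. The gauge part of $\sigma$ is dropped on the ground that it is anomaly-free. However, Eq.\,(\ref{eq:Ag}) holds only for the sum of all sectors. In our model, the weak rows of each bi-fundamental contain $(\bar{\bf 3},{\bf 2})+(\one,{\bf 3})+(\one,\one)$, and $g$ gives them one extra unit of charge. They contribute $2-7=-5$ to $A_3-A_2$. The doublet in each $\bar H$ has one unit less and contributes $+1$. Hence, modulo four,
\begin{equation}
(A_3-A_2)_{{\rm gaugino}+\Phi}=-10\equiv2\ ,\qquad (A_3-A_2)_{\rm Higgs}=+10\equiv2\ .
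\end{equation}
These match the values $6-4$ for the MSSM gauginos and $0-(-2)$ for the Higgsinos. That the two low energy mismatches cancel each other was observed in Refs.~\cite{CRSV,CFR}. The model shows how they can arise in four dimensions.

The common value $A_3=A_2\equiv2$ is nonzero, as it must be for this $Z_{4R}$ with the MSSM spectrum~\cite{Lee1}. Above the GUT scale, the mixed anomalies of $z$ receive contributions from the gauginos, the bi-fundamentals and the Higgs fields,
\begin{equation}
SU(5)_1:\ 10+5+3\equiv2\ ,\qquad SU(5)_2:\ 10+5-23\equiv0\ .
\end{equation}
If nothing is added, $Z_{4R}$ is violated by instantons, whose weight at the GUT scale is $e^{-8\pi^2/g_{(1)}^2}\sim10^{-34}$ for an $SU(5)_1$ coupling $g_{(1)}\simeq1$. The anomaly can be cancelled by a Green--Schwarz axion~\cite{BGW,Lee1}. It can also be cancelled, as in Ref.~\cite{KMY}, by adding $(\five,\one)\oplus(\fivebar,\one)$ of charge zero. One complete $\five\oplus\fivebar$ then stays light along with the Higgsinos.

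\section{Heavy spectrum, unification and proton lifetime}
\label{sec:pheno}

\subsection{Heavy spectrum}

Table~\ref{tab:heavy} lists the heavy charged multiplets for canonical kinetic terms. The gauge couplings of the two factors are $g_{(1)}$ and $g_{(2)}$, and the unified coupling is given by $1/g_V^2=1/g_{(1)}^2+1/g_{(2)}^2$. The octet and triplet masses follow from Eq.\,(\ref{eq:quad}).

\begin{table}[t]
\caption{\sl\small Heavy charged multiplets and their one-loop beta function coefficients. For the Higgs fields, the coefficients are those of one pair.}
\label{tab:heavy}
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Multiplet & Mass & $(b_1,b_2,b_3)$\\
\hline
vector $({\bf 3},{\bf 2})_{-5/6}+{\rm c.c.}$ & $g_{(1)}v$ & $(-10,-6,-4)$\\
vector $({\bf 3},{\bf 2})_{-5/6}+{\rm c.c.}$ & $g_{(2)}v$ & $(-10,-6,-4)$\\
vector $({\bf 8},\one)_0+(\one,{\bf 3})_0$ & $(g_{(1)}^2+g_{(2)}^2)^{1/2}v$ & $(0,-4,-6)$\\
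chiral $({\bf 8},\one)_0$ & $|c_4|v^3$ & $(0,0,3)$\\
chiral $(\one,{\bf 3})_0$ & $|c_0|v^3$ & $(0,2,0)$\\
ten Higgs triplet pairs & $M_T\sim hv$ & $(2/5,0,1)$\\
nine Higgs doublet pairs & $M_D\sim h'v$ & $(3/5,1,0)$\\
\hline
\end{tabular}
\end{center}
\end{table}

Above the GUT scale, the beta function coefficients of $SU(5)_1$ and $SU(5)_2$ are
\begin{equation}
b_{(1)}=-15+5+5+6=1\ ,\qquad b_{(2)}=-15+5+5=-5\ .
\end{equation}
Both gauge couplings therefore stay perturbative up to the Planck scale. As a check, adding Table~\ref{tab:heavy} to the MSSM coefficients $(33/5,1,-3)$ gives $b_{(1)}+b_{(2)}=-4$ for all three gauge groups.

\subsection{Unification scale and proton lifetime}

\subsubsection*{Unification scale}

The center of $SU(5)_2$ allows the bi-fundamentals to enter the gauge kinetic functions only in multiples of five. Planck-suppressed corrections to the unification of the couplings thus begin at $O(v^5)$.

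For the one-loop thresholds, we use the combinations of Ref.~\cite{HMY}. At a scale $Q$ between the superpartner masses and the masses in Table~\ref{tab:heavy},
\begin{equation}
\frac{3}{\alpha_2}-\frac{2}{\alpha_3}-\frac{1}{\alpha_1}=\frac{6}{5\pi}\ln\frac{M_H}{Q}\ ,\qquad
\frac{5}{\alpha_1}-\frac{3}{\alpha_2}-\frac{2}{\alpha_3}=\frac{18}{\pi}\ln\frac{M_G}{Q}\ .
\end{equation}
Summing $(b_i/2\pi)\ln M$ over the table, we obtain
\begin{equation}
M_H=\frac{\prod M_T}{\prod M_D}\left|\frac{c_4}{c_0}\right|^{5/2} ,\qquad M_G^3=g_V^2\,|c_0c_4|^{1/2}\,v^5\ .
\end{equation}
The measured couplings require $M_G\simeq2\times10^{16}$\,GeV and $M_H\sim10^{15}$\,GeV for superpartners near a TeV~\cite{MP}. For heavier superpartners, $M_H$ can be about $10^{16}$\,GeV~\cite{HKN}. With $g_V^2\simeq0.5$, the second relation gives
\begin{equation}
v\simeq1.6\times10^{17}\,{\rm GeV}\times|c_0c_4|^{-1/10}\ .
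\end{equation}
The octet and the triplet then lie near $7\times10^{14}$\,GeV for $c_{0,4}\simeq1$. That such fields raise the unification scale is known from Ref.~\cite{BFY}.

The required $M_H$ is reached with couplings of order one. For instance, take $m=0$ and $c_0=c_4$, and let the singular values of $h_j$ and $h'_j$ be $\rho$ and $1$. Then $M_H=\rho^{10}v$, and $\rho\simeq0.6$--$0.8$ covers the range above. Since $M_H$ depends on many couplings, the model accommodates this threshold correction but does not predict it.

\subsubsection*{Proton lifetime}

The dimension five operators $QQQL$ and $\bar U\bar U\bar D\bar E$ have charge zero under $\sigma$. They are absent from the superpotential, whether they would arise at the Planck scale or from triplet exchange. The dimension four operators have charge three and are absent as well.

We expect supersymmetry breaking to reduce $Z_{4R}$ to the $R$-parity through $\vev W\neq0$. Since $H_uH_d$ is neutral, a $\mu$-term of the order of the gravitino mass $m_{3/2}$ then arises in the usual way~\cite{mu}. The dimension five operators appear only with a coefficient of order $m_{3/2}$ in Planck units~\cite{Lee2}. The GUT sector makes no perturbative contribution to $\vev W$, so that $m_{3/2}$ is not tied to the GUT scale as it is in Ref.~\cite{HIS}.

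For $m=0$, dimension six proton decay is mediated by the $SU(5)_1$ gauge bosons with a strength $1/v^2$. The estimate $\tau_p\approx10^{35}\,{\rm years}\times(v/10^{16}\,{\rm GeV})^4$~\cite{HIS} gives $10^{39}$--$10^{40}$ years, far above the experimental limits.

\section{Conclusions and Discussion}
\label{sec:concl}

We have asked which symmetries of the MSSM can survive the breaking of a four-dimensional GUT with automatic coupling unification. When quarks and leptons are charged as $SU(5)$ multiplets, the answer is complete: $H_uH_d$ must be neutral, $\theta$ must be rotated by a fourth root of unity, and nothing else is required. For products of the usual GUT groups, the same two conditions are necessary for any matter charges which allow full-rank down-quark and charged-lepton yukawa matrices. For any GUT group, a non-$R$ symmetry which allows these yukawa matrices cannot forbid the $\mu$-term.

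The bound is attained by an $SU(5)\times SU(5)$ model with two chiral bi-fundamentals. There, a single unbroken $Z_{4R}$ protects the doublet-triplet splitting, removes dimension five proton decay and keeps $\vev W=0$, with all allowed operators present. A solution of the doublet-triplet splitting problem by an unbroken symmetry thus needs neither extra dimensions nor strong dynamics, and it does not cost automatic unification.

The GUT scale is an input in Eq.\,(\ref{eq:WG}). If $S$ is removed, the argument after Eq.\,(\ref{eq:WH}) shows that $v$ becomes a flat direction to all orders, along which all charged fields beyond the MSSM are massive. Flat directions of this kind, protected only by a discrete symmetry, were sought in Ref.~\cite{DNS}. They may allow the GUT scale to be generated by supersymmetry breaking.

Two questions remain open. We have not determined whether a simple group with a non-standard embedding of $SU(5)$ can also keep $Z_{4R}$, although Eqs.\,(\ref{eq:I}) and (\ref{eq:II}) apply to it. We have also shown only the necessity of these equations when the matter charges do not respect $SU(5)$.

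\end{document}
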